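\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact long-time law of spin relaxation in the regime of hopping conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the long-time spin polarization of electrons hopping between random
impurities in a two- or three-dimensional semiconductor with spin-split
spectrum. This tail was previously estimated only for very strong spin-orbit
coupling, with an undetermined coefficient in the exponent. We prove that, at
any concentration and any nonzero coupling whose field has no fixed axis, the
relative polarization is asymptotically equal to the probability that the
electron has not hopped at all. This fixes both the exponent and the prefactor.
The first relative correction comes from close pairs of impurities. In two
dimensions it is $8/\ln(t/\tau_0)$, regardless of concentration and coupling.
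At weak coupling the law holds for $t>\tau_0(L_S/a)^{2+\epsilon}$, where $L_S$
is the spin-orbit length and $a$ the Bohr radius, and the exponent $2$ is
optimal. We also obtain the tail at any nonzero temperature.
\end{abstract}

\maketitle

Spin relaxation in an impurity band differs from that in a metal because the
hopping times are spread over many orders of magnitude. Shklovskii \cite{sh}
argued that the Dyakonov-Perel relation \cite{dp} $1/\tau_S\sim D/L_S^2$
nevertheless survives in the hopping regime ($D$ is the diffusion coefficient
and $L_S$ the spin-orbit length). Lyubinskiy, Dmitriev, and Kachorovskii
\cite{ldk} used percolation arguments to predict that the decay becomes
non-exponential as the coupling grows. For a coupling so strong that one typical
hop turns the spin by a large angle, they obtained
\begin{equation}
\mathbf S(t)=\mathbf S_0\exp\left[-C_d\left(\frac{a}{L_h}
\ln\frac{t}{\tau_0}\right)^d\right].
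\label{old}
\end{equation}
Here $a$ is the Bohr radius, $L_h\sim n^{-1/d}$, $n$ is the impurity
concentration, $\tau_0$ is the shortest hopping time, and $C_d\sim1$ was left
undetermined. Tails due to isolated sites were later found, by approximate and
numerical methods, for relaxation in random on-site fields \cite{sk,ssg}.
Non-exponential decay was also studied in the continuous-time random walk
approximation \cite{hf}. To our knowledge, the asymptotics has not been derived
from the kinetic equation in a controlled way.

In this paper we give such a derivation for $d=2,3$. It yields $\mathbf S(t)$
itself, and not only its logarithm, and it does not require strong coupling.
As in Ref.~\cite{ldk}, we first let the temperature $T$ be much larger than the
width $W$ of the impurity band, and forbid activation to the conduction band.
Lower temperatures are treated at the end. Electron-electron interaction,
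hyperfine fields, and level repulsion are ignored.

The impurities form a Poisson process of concentration $n$. The rate of a hop
between impurities $x$ and $y$ is $w_{xy}=w(|x-y|)$, with
$w(r)=\tau_0^{-1}e^{-2r/a}$. The mean spin per electron at $x$ obeys
\cite{dbb,sk}
\begin{equation}
\frac{d\mathbf s_x}{dt}=\sum_y w_{xy}\,[U(x-y)\mathbf s_y-\mathbf s_x],
\quad \mathbf s_x(0)=\mathbf S_0,
\label{kin}
\end{equation}
and $\mathbf S(t)$ is the average of $\mathbf s_x(t)$ over impurities.
Quasiclassically, $U(\mathbf r)$ is the rotation by the angle
\begin{equation}
\begin{aligned}
\boldsymbol\varphi&=(\boldsymbol\alpha r_1+\boldsymbol\beta r_2)/L_S
&& (d=2),\\
\varphi_1&=r_1(r_2^2-r_3^2)/(r^2L_S)\ \ \text{and cyclically}&& (d=3).
\end{aligned}
\label{phi}
\end{equation}
The vectors $\boldsymbol\alpha,\boldsymbol\beta$ describe the Rashba and
Dresselhaus terms. If the angle has a random, phonon-dependent part \cite{ldk},
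then $U$ is an averaged rotation. To cover both cases we allow any measurable
real $3\times3$ matrix with $\|U\|\le1$ and $U(-\mathbf r)=U(\mathbf r)^{\rm T}$.

For a vector field $f$ on the impurities, put
\begin{equation}
\begin{split}
q_{xy}&=|f_x|^2+|f_y|^2-2f_x\cdot U(x-y)f_y\\
&\ge(|f_x|-|f_y|)^2 .
\end{split}
\label{q}
\end{equation}
For rotations, $q_{xy}=|f_x-U(x-y)f_y|^2$. We call a finite set of points
\emph{frustrated} if the sum of $q_{xy}$ over its pairs is positive definite.
Our only further assumption is that, for some $j$, the frustrated $j$-tuples
have positive Lebesgue measure.

This holds with $j=2$ if $\sup\|U\|<1$. For the rotations (\ref{phi}) it holds
with $j=4$, and by continuity one example suffices. For $d=3$ take the points
$0$, $r\mathbf e_1$, $r(\mathbf e_1+\mathbf e_2)$, $r(\mathbf e_1+\mathbf e_3)$
with $r<L_S$. Hops along the cubic axes give no rotation, so a field with all
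$q_{xy}=0$ is constant. It must also be invariant under nontrivial rotations
about $(1,-1,0)$ and $(-1,0,1)$, so it vanishes. For $d=2$ and
$\boldsymbol\alpha\times\boldsymbol\beta\ne0$, take the origin and the three
points at which $\boldsymbol\varphi$ has orthonormal coordinates $(\pm2\pi,0)$
and $(0,2\pi)$ in the plane of $\boldsymbol\alpha,\boldsymbol\beta$. The field
is again constant. It is invariant under rotations by $2\sqrt2\,\pi$ about two
perpendicular axes, so it vanishes. The case
$\boldsymbol\alpha\parallel\boldsymbol\beta$ has to be excluded, since one spin
component is then conserved.

Let $\ell=\ln(t/\tau_0)$, and let $V$ be the volume of the unit ball. The
averaged probability that an electron has made no hop by time $t$ is
\begin{equation}
\Phi(t)=e^{-nI(t)},\qquad I(t)=\int(1-e^{-tw(r)})\,d^dr .
\label{Phi}
\end{equation}
This is the Inokuti-Hirayama function, known from the quenching of luminescence
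\cite{ih}. One has $I=V(a/2)^d\langle\max(\ell+G,0)^d\rangle$, where $G$ has the
Gumbel distribution $\exp(-e^{-G})$. Up to terms $O(e^{-t/\tau_0})$, this gives
\begin{equation}
\begin{aligned}
I&=\frac{\pi a^2}{4}\Big[(\ell+\gamma)^2+\frac{\pi^2}{6}\Big]&&(d=2),\\
I&=\frac{\pi a^3}{6}\Big[(\ell+\gamma)^3+\frac{\pi^2}{2}(\ell+\gamma)
+2\zeta(3)\Big]&&(d=3),
\end{aligned}
\label{I}
\end{equation}
where $\gamma$ is Euler's constant. We prove three statements.

(I) For any $n$ and any $U$ satisfying the frustration assumption, as
$t\to\infty$,
\begin{equation}
\mathbf S(t)=\Phi(t)\,\big[1+O(\ell^{-d(d-1)/2})\big]\,\mathbf S_0 .
\label{main}
\end{equation}
Error terms are matrices, estimated in norm.

(II) If, in addition, all $U(\mathbf r)$ are rotations and $U(\mathbf r)\to1$ as
$r\to0$, the square bracket in Eq.~(\ref{main}) equals
\begin{equation}
\begin{aligned}
&1+\frac{8}{\ell}+o(\ell^{-1})&&(d=2),\\
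&1+\frac{24\sqrt3}{\sqrt{na^3}\,\ell^3}+o(\ell^{-3})&&(d=3).
\end{aligned}
\label{pair}
\end{equation}
If instead $\sup\|U\|<1$, it equals $1+O[(\tau_0/t)^c]$ with some $c>0$.

(III) For the rotations (\ref{phi}), fix $n$, $a$, $\boldsymbol\alpha$,
$\boldsymbol\beta$, and $\epsilon>0$. There is a length $L_0$ such that
Eqs.~(\ref{main}) and (\ref{pair}) hold uniformly for
\begin{equation}
L_S\ge L_0,\qquad t\ge\tau_0(L_S/a)^{2+\epsilon}.
\label{onset}
\end{equation}
The exponent $2$ cannot be lowered, because $\mathbf S(t)\to\mathbf S_0$ for
$1\ll t/\tau_0\ll(L_S/a)^2$.

Thus Eq.~(\ref{old}), with $L_h=n^{-1/d}$, $C_2=\pi/4$, and $C_3=\pi/6$, gives
the leading term of the exponent at every coupling strength. At weak coupling,
a hop hardly changes the spin. Even so, the electrons that have hopped
contribute a vanishing fraction of the remaining polarization.

We turn to the proof. The idea is that the spin survives only on a tight group
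of impurities inside a large void, and that a single impurity is the most
probable such group. A similar dominance of isolated points is known for finite
clusters in dense continuum percolation \cite{pen}. Here we must also control
the spin dynamics outside the void, on events much rarer than $\Phi$.

We use units $a/2=\tau_0=1$ and take $t$ large. Positive constants $C,c,J$ do
not depend on $t$ or, in (III), on $L_S$. We write $A\lesssim B$ for
$A\le C\ell^CB$. A quantity is \emph{negligible} if it is $O(t^{-p}\Phi)$ for
every $p$. Recall that $\ln\Phi=-nV\ell^d+O(\ell^{d-1})$. Fix
$0<\eta\le10^{-4}$, with $4\eta\le\epsilon/(2+\epsilon)$ in case (III), and put
\[
R=(1-\eta)\ell,\quad K=\ell^{d+1},\quad h=60\eta,\quad\delta=t^{-\eta/3}.
\]
We use two standard facts about the Poisson process \cite{lp}. First,
$\langle e^{-\sum_yu(y)}\rangle=\exp[-n\int(1-e^{-u})]$ for $u\ge0$. Second, by
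the Mecke formula, the mean of a sum over $k$-point subsets equals
$(n^k/k!)\int dx_1\cdots dx_k$ of the mean summand, the remaining impurities
being Poisson distributed.

First we pass to a finite sample. Divide a torus of side
$M=\eta\ell\lceil t^2\rceil$ into cubic boxes of side $\eta\ell$. A box holds
more than $K$ impurities with probability below $e^{-K}$. Configurations with
such an overfull box are therefore negligible, even when weighted with a power
of the total number $N$ of impurities. In all others, $N\le KM^d$.

The solution of Eq.~(\ref{kin}) is the average, over hopping trajectories
starting at $x$, of the ordered product of matrices $U$ applied to
$\mathbf S_0$. Hence $|\mathbf s_x|\le|\mathbf S_0|$. If no box is overfull,
then $\sum_yw_{xy}e^{|x-y|/2}\le CK$. By the exponential Chebyshev inequality,
a trajectory then reaches total length $M/4$ within time $t$ with probability at
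most $e^{CKt-M/8}$. Hops longer than $M/4$ from sites within $M/4$ of the origin
have mean total rate below $CM^de^{-M/8}$. Barring these events, trajectories
from the origin on the torus and in the infinite system can be made to coincide.
So passing to the torus changes $\mathbf S(t)$ negligibly.

On the torus, Eq.~(\ref{kin}) reads $\dot{\mathbf s}=-H\mathbf s$, where $H$ is
symmetric and $(f,Hf)=\sum_{\{x,y\}}w_{xy}q_{xy}$. Let $\mathbf e$ be a constant
unit field and put
\begin{equation}
Z=(\mathbf e,e^{-tH}\mathbf e),\qquad 0\le Z\le N.
\label{Z}
\end{equation}
Then $\mathbf S(t)=\Sigma\,\mathbf S_0$ with a symmetric matrix $\Sigma$, and
$\mathbf e\cdot\Sigma\mathbf e=\langle Z\rangle/(nM^d)$. It suffices to estimate
$\langle Z\rangle$ uniformly in the direction of $\mathbf e$.

Next we show that nearly all of the sample relaxes quickly. We claim that,
outside a negligible event, every box but at most $J$ exceptional ones contains
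a selected impurity $z$, called a \emph{drain}, such that
\begin{equation}
\sum_{\rm drains}|f_z|^2\lesssim t^{1-\eta}(f,Hf)\quad\text{for all }f.
\label{drain}
\end{equation}
Suppose that boxes are independently bad with probability at most
$e^{-c\ell^d}$. Then $J_0$ or more bad boxes occur with probability at most
$M^{dJ_0}e^{-cJ_0\ell^d}$, which is negligible for a large constant $J_0$. By
the frustration assumption, there is $g>0$ such that a cube of some fixed size
contains, with positive probability, a tuple satisfying
$\sum q_{xy}\ge g\sum|f_x|^2$. A box contains at least $c\ell^d$ disjoint cubes
of this size, so it lacks such a tuple with probability at most $e^{-c\ell^d}$.
In each of the other boxes, take one tuple and make one of its sites the drain.
This gives
\begin{equation}
\sum_{\rm drains}|f_z|^2\le(C/g)\,(f,Hf),
\label{g}
\end{equation}
which proves the claim for fixed $U$. The uniform version needed for (III) is
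proved below.

Let $Y$ be the set of impurities that cannot be joined to a drain by a chain of
hops of length at most $R$. The diameter of a box is less than $R$, so $Y$ lies
in the exceptional boxes and $|Y|\le JK$. Join each site of an ordinary box
directly to the drain of that box. Join every other site outside $Y$ to a drain
by a chain of at most $JK+1$ hops. Each bond and each drain is used
$\lesssim1$ times. Along a chain, Eq.~(\ref{q}) gives
$|f_x|\le|f_z|+\sum\sqrt{q}$, and all rates are at least $e^{-R}=t^{\eta-1}$.
The Cauchy-Schwarz inequality, used as in the path method of Ref.~\cite{ds},
and Eq.~(\ref{drain}) now yield
\begin{equation}
(f,Hf)\ge\mu\sum_{x\notin Y}|f_x|^2,\qquad\mu=\frac{t^{\eta-1}}{C\ell^C}.
\label{mu}
\end{equation}

Outside a negligible event, the set $Y$ is small:
\begin{equation}
\operatorname{diam}Y\le h\ell .
\label{diam}
\end{equation}
To see this, cut the torus along coordinate planes farther than $R$ from $Y$.
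This is possible because $Y$ occupies at most $J$ boxes. If Eq.~(\ref{diam})
fails, the extent of $Y$ along some axis, say the horizontal one, exceeds
$32\eta\ell$. Let $x$, $x'$, and $x''$ be the leftmost, rightmost, and topmost
points of $Y$. Every impurity within $R$ of $Y$ belongs to $Y$. So the open
half-balls of radius $R$ to the left of $x$, to the right of $x'$, and above
$x''$ are all empty.

The first two half-balls have total volume $VR^d$. On one side of $x''$, a layer
of width $16\eta R$ lies between them. The sections of the third half-ball in
this layer have radius at least $\sqrt3R/2$, so it adds a volume of at least
$4\eta VR^d$. The empty volume therefore exceeds
$(1-\eta)^d(1+4\eta)V\ell^d>(1+\eta/2)V\ell^d$. By the Mecke formula for the (at
most three) points $x,x',x''$, this has probability at most
$CM^{3d}\exp[-(1+\eta/2)nV\ell^d]$, which is negligible.

We call a configuration \emph{regular} if no box is overfull and
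Eqs.~(\ref{drain}) and (\ref{diam}) hold. The others contribute negligibly to
$\langle Z\rangle$.

Now we bound $Z$ from above in a regular configuration. For a finite set $X$ of
impurities, define the mean escape rate
\[
\Gamma_X=\frac1{|X|}\sum_{x\in X,\ y\notin X}w_{xy}.
\]
Let $\lambda$ be the lowest eigenvalue of $H$. If $\lambda>K/t$, then
$Z\le Ne^{-K}$ is negligible. Otherwise $Y$ is nonempty by Eq.~(\ref{mu}). Let
$u_x$ be the modulus of the normalized eigenvector at $x$. Equation (\ref{mu})
gives $\sum_{y\notin Y}u_y^2\lesssim t^{-\eta}$. Inside $Y$ all rates are at
least $t^{-h}$, so $(u_x-u_{x'})^2\le Kt^{h-1}$ by Eq.~(\ref{q}). Hence, for
$x\in Y$ and $y\notin Y$, we have $\big||Y|u_x^2-1\big|\lesssim t^{-\eta}$ and
$u_y/u_x\lesssim t^{-\eta/2}$. It follows that
\begin{equation}
\lambda\ge\sum_{x\in Y,\ y\notin Y}w_{xy}(u_x-u_y)^2\ge(1-\delta/2)\,\Gamma_Y .
\label{lam}
\end{equation}

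We also need the weight of the slow modes in the initial state. Put
$s=t^{1-\eta/2}$ and $v=e^{-sH}\mathbf e$, so that $|v_x|\le1$. For all
$\omega\ge0$ one has
$\omega e^{-2s\omega}\le(K/s)(e^{-2s\omega}+e^{-2K})$. Since $Ne^{-2K}\le1$, this
gives $(v,Hv)\le(K/s)(\|v\|^2+1)$. By Eq.~(\ref{mu}),
\[
\|v\|^2\le|Y|+\frac{K}{s\mu}\,(\|v\|^2+1).
\]
Here $K/(s\mu)\lesssim t^{-\eta/2}$, so $\|v\|^2\le(1+\delta)|Y|$. Combining
$Z\le\|v\|^2e^{-(t-2s)\lambda}$ with Eq.~(\ref{lam}), we obtain
\begin{equation}
Z\le(1+\delta)\,|Y|\,e^{-t'\Gamma_Y},\qquad t'=(1-\delta)t .
\label{up}
\end{equation}

To average this bound, replace $|Y|e^{-t'\Gamma_Y}$ by the sum of
$|X|e^{-t'\Gamma_X}$ over all sets $X$ of diameter $\rho\le h\ell$. The two
Poisson formulas give, up to negligible terms,
\begin{equation}
\mathbf e\cdot\Sigma\mathbf e\le(1+2\delta)\,\Phi(t')
\Big[1+\sum_{k\ge2}b_k\Big],
\label{sum}
\end{equation}
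where, with $x_1=0$,
\begin{align}
b_k&=\frac{n^{k-1}}{(k-1)!}\int_{\rho\le h\ell}e^{-n\Delta}\,dx_2\cdots dx_k,
\nonumber\\
\Delta&=\int\Big[\frac1k\sum_ie^{-z_i}-e^{-\bar z}\Big]\,d^dy .
\label{Delta}
\end{align}
Here $z_i=t'e^{-|y-x_i|}$ and $\bar z=\sum_iz_i/k$. We have extended the $y$
integral to all space, which costs $O(te^{-M/4})$ in the exponent. By
Eq.~(\ref{I}), $\Phi(t')/\Phi(t)=1+O(\delta\ell^{d-1})$.

The integrand of $\Delta$ is nonnegative by convexity. We need two stronger
bounds:
\begin{align}
\Delta&\ge\ell^{d-1}\,(V\rho/2-C_1\ln k),\label{A}\\
\Delta&\ge c\,\ell^{d-1}\rho^2e^{-4\rho}/k.\label{B}
\end{align}
In proving them, label the points so that $|x_1-x_2|=\rho$.

If $\ln k>\ell/4$, Eq.~(\ref{A}) is trivial for large $C_1$. Otherwise put
$\ell'=\ln(t'/k)$. Then $\bar z\ge e^{\ell'-|y-x_i|}$ for $i=1,2$. So
$\int(1-e^{-\bar z})$ is at least the volume of the union of the balls of radius
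$\ell'$ around $x_1$ and $x_2$, minus $C\ell^{d-1}$. This union contains two
half-balls and, between them, a cylinder of length $\rho$ and radius
$\sqrt3\ell'/2$. Its volume is thus at least $V\ell'^d+V\ell'^{d-1}\rho/2$.
Subtracting $I(t')=V\ell^d+O(\ell^{d-1})$ gives Eq.~(\ref{A}).

For Eq.~(\ref{B}), Taylor's formula at $\bar z$ bounds the integrand of $\Delta$
from below by $e^{-\max z_i}(z_1-z_2)^2/4k$. In the shell
$\ell+\rho\le|y-x_1|\le\ell+\rho+1$ we have $ce^{-2\rho}\le z_i\le1$, and hence
$(z_1-z_2)^2\ge ce^{-4\rho}\ln^2(z_1/z_2)$. Consider the two parts of the shell
in which $y-x_1$ lies within $60^\circ$ of $\pm(x_2-x_1)$. The quantity
$\ln(z_1/z_2)=|y-x_2|-|y-x_1|$ is at most $-\rho/4$ in one of them and at least
$\rho/4$ in the other. Each has volume at least $c\ell^{d-1}$, which proves
Eq.~(\ref{B}).

Split each $b_k$ at $\rho=\rho_k\equiv\max(4C_1/V,2)\ln k$. For $\rho>\rho_k$,
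Eq.~(\ref{A}) gives $\Delta\ge V\rho\ell^{d-1}/4$. For an integer
$1\le i\le h\ell$, the sets with $i\le\rho<i+1$ have total measure, summed over
$k$, at most $e^{nV(i+1)^d}$. Moreover,
$(i+1)^d\le8hi\ell^{d-1}\le i\ell^{d-1}/8$. All these sets together therefore
contribute at most $\sum_{i\ge1}e^{-nVi\ell^{d-1}/8}=O(t^{-c})$.

For $\rho\le\rho_k$, Eq.~(\ref{B}) gives $\Delta\ge c\ell^{d-1}\rho^2k^{-C}$.
Use this Gaussian bound to integrate over $x_2$ and, if $k\ge3$, over $x_3$.
Bound every other integral by $V\rho_k^d$. The series
$\sum_kk^C(C\ln k)^{dk}/(k-1)!$ converges, so
\begin{equation}
b_2=O(\ell^{-d(d-1)/2}),\qquad\sum_{k\ge3}b_k=O(\ell^{-d(d-1)}).
\label{bk}
\end{equation}

The pair term can be found explicitly. For $k=2$ the integrand of $\Delta$ is
$e^{-\bar z}\{\cosh[(z_1-z_2)/2]-1\}$. Measure $y$ from the midpoint of the
pair, let $\theta$ be its angle to the axis, and put $z=t'e^{-|y|}$. For
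$\rho\le1$ the integrand is at most $C\rho^2z^2e^{-cz}$. As $\rho\to0$ it behaves
as $z^2e^{-z}\rho^2\cos^2\theta/8$. The angular integral of $\cos^2\theta$ is
$V$, and the radial integral of $z^2e^{-z}$ is $\ell^{d-1}[1+o(1)]$. So
$\Delta=V\ell^{d-1}\rho^2[1+o(1)]/8$ as $\rho\to0$ and $t\to\infty$. Rescaling
$\rho$ by $\ell^{(d-1)/2}$ and using Eq.~(\ref{B}) for dominated convergence, we
find
\begin{equation}
b_2=n\left(\frac{8\pi}{nV\ell^{d-1}}\right)^{d/2}[1+o(1)].
\label{b2}
\end{equation}
Restoring units by $n\to n(a/2)^d$ gives the coefficients in Eq.~(\ref{pair}).

Next we prove the matching lower bound. In a regular configuration, let $X$ be a
single impurity or, in the case of rotations, a pair $\{x,x'\}$ with
$|x-x'|\le1$. Suppose that $\Gamma_X\le K/t$. Consider the fields supported on
$X$, with $f_x=U(x-x')f_{x'}$ in the case of a pair. They form a
three-dimensional space on which $(f,Hf)=\Gamma_X\|f\|^2$. Comparison with
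Eq.~(\ref{mu}) shows that $X\subset Y$. Any other site of $Y$ would force
$\Gamma_X\ge t^{-h}/2$, so $X=Y$. In particular, there is at most one such $X$.

A field orthogonal to this space either vanishes on the single site or has
$q_{xx'}=2(|f_x|^2+|f_{x'}|^2)$ on the pair. By Eq.~(\ref{mu}), it satisfies
$(f,Hf)\ge\mu\|f\|^2/2$. The minimax principle shows that $H$ has three
eigenvalues not exceeding $\Gamma_X$, while all others are at least $\mu/2$. If
$P$ projects on the three lowest modes, then
\[
Z\ge e^{-t\Gamma_X}\|Pv\|^2\ge e^{-t\Gamma_X}(\|v\|^2-Ne^{-s\mu}).
\]
A trajectory starting in $X$ leaves it within time $s$ with probability at most
$2s\Gamma_X\lesssim t^{-\eta/2}$. If it stays, its product of matrices is $1$ or
$U(x-x')^{\pm1}$. Therefore
\begin{equation}
Z\ge(1-\delta-2\chi)\,|X|\,e^{-t\Gamma_X},
\label{low}
\end{equation}
where $\chi=0$ for a single site and $\chi=\|U(x-x')-1\|$ for a pair.

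Since $X$ is unique, we may sum Eq.~(\ref{low}) over all such $X$. We may then
drop both regularity and the condition $\Gamma_X\le K/t$, at negligible cost.
Single sites contribute $[1-O(\delta)]\Phi(t)$ to
$\mathbf e\cdot\Sigma\mathbf e$. Together with Eqs.~(\ref{sum}) and (\ref{bk}),
this proves (I). If $\chi\to0$ as $\rho\to0$, pairs add $\Phi(t)\,b_2[1+o(1)]$,
by the calculation that led to Eq.~(\ref{b2}). This proves Eq.~(\ref{pair}).

If $\sup\|U\|<1$, then $q_{xx'}\ge c(|f_x|^2+|f_{x'}|^2)$ on every bond. For
$|Y|\ge2$, Eqs.~(\ref{mu}) and (\ref{diam}) then give $\lambda\ge\mu/2$, and $Z$
is negligible. All $b_k$ can be omitted from Eq.~(\ref{sum}), and the remaining
relative error is $O(\delta\ell^{d-1})$. This completes the proof of (II).

Let us now consider weak coupling, $\kappa=1/L_S\le1/L_0$. For the rotations
(\ref{phi}), the strength of the coupling entered the argument only through
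Eq.~(\ref{drain}) and through $\chi\le C\kappa\rho$. So it remains to prove
Eq.~(\ref{drain}) uniformly under condition (\ref{onset}), which implies
$\kappa^{-2}\le Ct^{1-4\eta}$. We use the following consequence of the triangle
inequality. If $\mathcal O$ is the product of rotations around a loop of $j$
bonds through $x$, then
\begin{equation}
|f_x-\mathcal Of_x|^2\le j\sum_{\rm loop}q .
\label{loop}
\end{equation}

For $d=3$, take tuples close to the four-point example above, with $r=1$. The
two triangles containing the bond from $0$ to $\mathbf e_1$ give rotations by
angles $\kappa\mathbf c_{1,2}+O(\kappa^2)$, with non-parallel vectors
$\mathbf c_1,\mathbf c_2$. By Eq.~(\ref{loop}), $g\ge c\kappa^2$, and
Eq.~(\ref{g}) implies Eq.~(\ref{drain}).

For $d=2$, suppose first that $\kappa\ge\ell^{-2}$. The determinant of the form
$\sum q_{xy}$ on four points is an entire function of
$\kappa x_1,\dots,\kappa x_4$, and our example shows that it is not identically
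zero. Its lowest nonvanishing Taylor term, of degree $p$, is bounded away from
zero on an open set of tuples in the unit square. The eigenvalues of the form
are bounded, so $g\ge c\kappa^p$ on this set if $L_0$ is large. Hence
$1/g\lesssim1$, and Eq.~(\ref{g}) again suffices.

For $d=2$ and $\kappa<\ell^{-2}$, we use loops of size $L_S$. Let $A$ and $B$
generate rotations about $\boldsymbol\alpha$ and $\boldsymbol\beta$, and put
$\mathcal O(\sigma,\sigma')=e^{\sigma A}e^{\sigma'B}e^{-\sigma A}e^{-\sigma'B}$.
Suppose a vector $f$ is fixed by all these rotations with $\sigma,\sigma'>0$.
Differentiating at $\sigma=0$ gives
$(\boldsymbol\alpha-e^{\sigma'B}\boldsymbol\alpha)\times f=0$ for all $\sigma'$.
The vectors in parentheses span a plane, so $f=0$. Hence there are three pairs
$(\sigma_i,\sigma_i')$ for which
$\sum_i|f-\mathcal O(\sigma_i,\sigma'_i)f|^2\ge c|f|^2$ for all $f$.

Outside a negligible event, fewer than $J_0$ boxes are empty. Select one
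impurity in every nonempty box. Declare exceptional all boxes within $8J_0$
steps of an empty one, diagonal steps included. Given an ordinary box $Q$, draw
three rectangular loops of boxes with a common corner at $Q$ and sides
$\sigma_i/\kappa$, $\sigma_i'/\kappa$, rounded to whole boxes. They lie in at
most four rows and four columns. Shift the figure diagonally by
$0,1,\dots,8J_0$ boxes. Each empty box spoils at most eight of these shifts, so
one shift avoids all empty boxes. The shifted corner is joined to $Q$ by a
diagonal chain of nonempty boxes.

Write a selected impurity as $x=\bar x+\xi_x$, where $\bar x$ is the center of
its box. For neighboring boxes,
\[
U(x-y)=U(\xi_x)\,U(\bar x-\bar y)\,U(\xi_y)^{-1}+O(\kappa^2\ell^2).
\]
A loop has $O(1/\kappa\ell)$ bonds, and the factors $U(\xi)$ cancel between
consecutive bonds. With a suitable orientation, the product around the $i$th
loop is thus $\mathcal O(\sigma_i,\sigma_i')+O(\kappa\ell)$, where
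$\kappa\ell<1/\ell$. By Eq.~(\ref{loop}), the selected impurity $z$ of $Q$
satisfies $|f_z|^2\le(C/\kappa)\sum q$, with the sum taken over the three loops
and the diagonal chain. Each bond serves at most $C/\kappa$ boxes $Q$ and has
rate at least $t^{-3\eta}$. Summing over $Q$ gives
$\sum|f_z|^2\le C\kappa^{-2}t^{3\eta}(f,Hf)$, which implies Eq.~(\ref{drain}).

Finally, $e^{-tH}\ge1-tH$, and $q_{xy}\le C\kappa^2|x-y|^2$ for the field
$\mathbf e$. Hence $1-C\kappa^2t\le\mathbf e\cdot\Sigma\mathbf e\le1$, and
$\mathbf S(t)\to\mathbf S_0$ for $1\ll t\ll\kappa^{-2}$. This completes the
proof of (III).

We now extend the result to lower temperatures. Give the impurities independent,
identically distributed energies $E_x$ in a band of finite width. Let the rate
of a hop from $x$ to $y$ be $w_{xy}=b(E_x,E_y)\,w(|x-y|)$, with detailed balance
$m(E)b(E,E')=m(E')b(E',E)$. The equilibrium occupation $m$ is normalized by
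$\langle m\rangle=1$, and both $m$ and $b$ are bounded above and below by
positive constants. An example is the Miller-Abrahams rate \cite{ma}, for which
$b=\exp[-\max(E'-E,0)/T]$ and $m\propto e^{-E/T}$, at any $T>0$. The spin per
electron still obeys Eq.~(\ref{kin}), and now
$\mathbf S=\langle m_x\mathbf s_x\rangle$. Then Eq.~(\ref{main}) remains true,
uniformly in the region (\ref{onset}) for the rotations (\ref{phi}), with $\Phi$
replaced by
\begin{equation}
\Phi_T=\langle m(E)\,\Phi_E\rangle_E,\qquad
\Phi_E=e^{-n\langle I(tb(E,E'))\rangle_{E'}} .
\label{PhiT}
\end{equation}

The proof changes as follows. The scalar product becomes
$\sum_xm_xf_x\cdot f'_x$, and the bond weights become $m_xw_{xy}$. Since
$\ln\Phi_E=-nV\ell^d+O(\ell^{d-1})$ uniformly in $E$, the meaning of
``negligible'' is unchanged. Equations (\ref{drain})--(\ref{diam}) change only
by constants. In Eqs.~(\ref{lam}), (\ref{up}), and (\ref{low}), replace $|X|$ by
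$m_X=\sum_{x\in X}m_x$, and put $\Gamma_X=\sum_{x\in X,y\notin X}p_xw_{xy}$ with
$p_x=m_x/m_X\ge c/|X|$. Only single sites are needed in the lower bound.

In Eq.~(\ref{Delta}), put $z_i=t'b(E_i,E')e^{-|y-x_i|}$, take the means over $i$
with weights $p_i$, and average $\Delta$ over $E'$. By the inequality between
geometric and arithmetic means, a set $X$ then contributes
\[
m_Xe^{-n\Delta}\prod_i\Phi_{E_i}^{p_i}\le e^{-n\Delta}\sum_im_i\Phi_{E_i},
\]
with $\Phi_E$ taken at time $t'$. The bound (\ref{A}) persists, because $b$
affects only terms of order $\ell^{d-1}$. The bound (\ref{B}) also persists.
Indeed, $\ln(z_1/z_2)$ is shifted by a constant independent of $y$, so its
modulus is still at least $\rho/4$ in one of the two parts of the shell. Both
bounds are uniform in the energies. Averaging over the $E_i$ therefore gives
Eqs.~(\ref{sum}) and (\ref{bk}) with $\Phi_T$ in place of $\Phi$.

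For Miller-Abrahams rates, expand $I$ by Eq.~(\ref{I}) and apply Laplace's
method to Eq.~(\ref{PhiT}). The bottom of the band $E_{\min}$ dominates. In the
original units,
\begin{equation}
\ln\Phi_T=-nV\Big(\frac a2\Big)^d
\Big[\ell+\gamma-\frac{\langle E\rangle-E_{\min}}{T}+o(1)\Big]^d .
\label{act}
\end{equation}
Temperature thus only rescales the time, by an activation factor, to this
accuracy. The replacement $d\to d+1$ proposed in Ref.~\cite{ldk} for $T\ll W$
cannot describe the final tail in a band of finite width.

Our statements are asymptotic at fixed $n$ and $T$, and we have not optimized
the constants. They do not address the percolation window $\ell\sim L_h/a$ of a
very dilute system or the window $\ell\ll W/T$, for which the estimates of
Ref.~\cite{ldk} were designed. The pair term (\ref{pair}) also relies on using
$w(r)$ down to $r\ll a$, where level repulsion would modify it.

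To conclude, we have derived the exact long-time law of spin relaxation in the
hopping regime. It is given by Eqs.~(\ref{Phi})--(\ref{main}), with unit
prefactor, and depends on neither the strength nor the form of the spin-orbit
field, provided that the field is frustrated. Close pairs give the first
correction. At weak coupling the law takes over as early as is possible on the
logarithmic time scale, at $t=\tau_0(L_S/a)^{2+o(1)}$.

\end{document}
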